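\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Uh}{U_h(\g)}
\newcommand{\Ug}{U(\g)}
\newcommand{\ot}{\otimes}
\newcommand{\ff}{\varphi}
\newcommand{\Sch}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\obs}{obs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{propn}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Invariant quantization of coadjoint orbits]{A short proof of Donin's
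theorem on $\Uh$ invariant quantization of coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semisimple coadjoint orbit of a simple Lie group and a quantum
group $\Uh$ attached to its Lie algebra. By a theorem of Donin, the $\Uh$
invariant quantizations of the orbit are obtained from one universal family,
parameterized by the variety of admissible Poisson brackets. We give a short
algebraic proof. It rests on a direct verification that the third invariant
Poisson cohomology vanishes for every admissible bracket, over any commutative
$\C$-algebra. The resulting family depends polynomially on the bracket. The
same verification gives the existence of two parameter quantizations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple Lie group $G$, a semisimple coadjoint orbit $M=G/L$, and a quantum
group $\Uh$ whose classical $r$-matrix has $\ff=\Sch rr\neq0$. Write $\A$ for
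the sheaf of functions on $M$. Two questions arise.

1) Which deformations of the product in $\A$ are invariant under $\Uh$?

2) When can such a deformation be joined, in a two parameter family, with a
quantization of the Kirillov-Kostant-Souriau (KKS) bracket $v$?

Donin, Gurevich, and Shnider, \cite{DGS}, found that the Poisson bracket of an
invariant deformation is $f-r_M$. Here $r_M$ is the bivector field induced by
$r$, and $f$ lies in the affine variety $X$ of invariant bivector fields with
$\Sch ff=-\ff_M$. They quantized almost all these brackets. Donin, \cite{Do},
then settled the first question by constructing a family of invariant
associative multiplications
$$
m_{f,h}:\A\ot\A\to\A[[h]],\qquad f\in X,
$$
such that every invariant quantization is equivalent to $m_{f(h),h}$ for
exactly one formal path $f(h)$ in $X$. His answer to the second question is
that the necessary condition $\Sch fv=0$ is sufficient.

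The obstructions to quantization lie in the third cohomology of the complex of
invariant polyvector fields with differential $\Sch f\cdot$. In \cite{Do} this
group is shown to vanish for generic $f$, by degeneration to a symplectic
bracket, comparison with de Rham cohomology, and Borel's theorem. The remaining
brackets are reached through a description of $X$ by quasiroots, a computation
of the second cohomology, and coherent sheaves on the Stein manifold $X$. The
construction takes place in a category with a Drinfeld associator. Explicit
quantizations were later obtained from dynamical twists and Verma type modules,
\cite{DM}, \cite{EE}, \cite{EEM}, \cite{Ho1}. For the formal classification the
recent paper \cite{Ho2} still refers to \cite{Do}, and we know of no other
proof of it.

In this paper we prove both of Donin's results (Theorems \ref{thm1} and
\ref{thm2}) without any of those tools. There are two simplifications.

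The main one is Proposition \ref{exact}: the third cohomology vanishes for
\emph{every} $f$, with coefficients in any commutative $\C$-algebra. One
factorization of the equation defining $X$ attaches a parabolic subalgebra to
$f$. Its nilradical is generated in degree one, and this alone lets us write
down a primitive of each 3-cocycle. Taking the coordinate ring of $X$ as
coefficients gives the whole family at once, so we need no information on the
geometry of $X$.

The second is that no associator is needed. The lowest term of a $\Uh$
invariant series is $\g$ invariant, so the ordinary Hochschild obstruction
theory already takes place among invariant cochains.

The scheme of removing a Hochschild obstruction by changing the previous term by
a bivector field is that of \cite{DGS} and \cite{Do}, which build on \cite{DS}.
Equation \eqref{quad} is from \cite{DGS}. The idea of adapting the positive
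roots to $f$, the outline of the universality argument, and the weight argument
of Section \ref{sec:pol} are from \cite{Do}. The filtration in Proposition
\ref{exact} follows Kostant's idea, \cite{Kos}, of comparing the complex of
$(\g,\lf)$ with that of two opposite nilradicals; see \cite{EL} for its Poisson
meaning. For the Bruhat bracket on a full flag manifold, Lu, \cite{Lu}, computed
the invariant Poisson cohomology in all degrees from Kostant's theorem. We need
only degree three, and no theorem of Kostant is used. We do not treat the
vector bundles of \cite[Section 9]{Do}, nor the two parameter universality
stated without proof in \cite[Remark 6.2]{Do}.

Section \ref{sec:prel} fixes the definitions and states the standard facts on
Hochschild cochains that we use. Section \ref{sec:poi} proves the vanishing
result. Sections \ref{sec:one} and \ref{sec:two} construct the quantizations in
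one and two parameters, and Section \ref{sec:pol} restricts them to functions
constant along a polarization. Until then $G$ is complex and $\A$ consists of
holomorphic functions. Section \ref{sec:real} passes to real groups and
collects the theorems.

\section{Preliminaries}\label{sec:prel}

\subsection{Quantum groups}
Let $\g$ be a complex simple Lie algebra, and let $r\in\wedge^2\g$ be such that
the Schouten bracket $\ff=\Sch rr$ is invariant and nonzero. As in \cite{Do},
a quantum group $\Uh$ corresponding to $r$ is the algebra $\Ug[[h]]$ with a
coassociative comultiplication
$$
\Delta_h(x)=F\Delta(x)F^{-1},\qquad F=1\ot1+\tfrac h2\,r+O(h^2).
$$
One exists for each $r$, \cite{Dr}, \cite{EK}; we regard it as given.
Multiplying $F$ by central elements, we assume that
$(\varepsilon\ot1)F=(1\ot\varepsilon)F=1$, where $\varepsilon$ is the counit.

\subsection{Semisimple orbits and $\ff$-brackets}
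Let $G$ be a connected complex group with Lie algebra $\g$ and $M=G/L$ a
semisimple orbit. Then $L$ is connected and its Lie algebra $\lf$ is a Levi
subalgebra. Choose a Cartan subalgebra $\hh\subset\lf$, and let $\mm$ be the
orthogonal complement of $\lf$ for the Killing form $(\cdot,\cdot)$. The roots
split as $\Omega=\Omega_\lf\sqcup\Omega_\mm$; we denote root vectors by
$E_\alpha$. The invariant $k$-vector fields on $M$ form the space
$C^k=(\wedge^k\mm)^\lf$. Since $\mm$ has no zero weight, $C^1=0$.

An element $\psi\in\wedge^k\g$ induces a $k$-vector field $\psi_M$ through the
action. The Leibniz rule gives
\begin{equation}\label{comm}
\Sch{\psi_M}w=0\qquad\text{for all invariant }w.
\end{equation}
In particular, $\Sch{f-r_M}{f-r_M}=\Sch ff+\ff_M$ for $f\in C^2$.

Let $R$ be a commutative $\C$-algebra. A \emph{$\ff$-bracket over $R$} is an
element $f\in C^2\ot R$ with $\Sch ff=-\ff_M$. The $\ff$-brackets over $\C$
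form the variety $X$, and those over $\C[[h]]$ are the \emph{formal paths} in
$X$. For a $\ff$-bracket $f$ the operator $\delta_f=\Sch f\cdot$ on
$C^\bullet\ot R$ has square zero, by the Jacobi identity and \eqref{comm}.

\subsection{Equivariant quantization}\label{equiv}
A \emph{$k$-cochain} is a $k$-differential operator on $\A$ that vanishes when
any argument is constant. The word \emph{invariant} alone means $\g$ invariant.
A series $\nu$ in $h$ of $k$-differential operators is \emph{$\Uh$ invariant}
if it intertwines the action of $\Uh$ on $k$ arguments, given by the iterated
$\Delta_h$, with the action on the value. Two facts are immediate.

(I1) The lowest term of a $\Uh$ invariant series is invariant, because
$\Delta_h\equiv\Delta \pmod h$.

(I2) A series $\nu$ of bidifferential operators is $\Uh$ invariant if and only
if $\nu F$ has invariant coefficients.

Let $m_0$ be the usual product. A \emph{$\Uh$ invariant quantization} is an
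associative $\Uh$ invariant series $m=m_0+O(h)$ whose higher coefficients are
2-cochains. Two of them are \emph{equivalent} if one is obtained from the other
as $T\cdot m=T^{-1}m(T\ot T)$, where $T=1+O(h)$ is a series of invariant
differential operators with $T(1)=1$.

\subsection{Hochschild cochains}
Let $[\cdot,\cdot]$ be the Gerstenhaber bracket, \cite{Ge}. It is a graded Lie
bracket, $d=[m_0,\cdot]$ is the Hochschild differential, and
$[m,m]=2\bigl(m(m\ot1)-m(1\ot m)\bigr)$. Write $\Alt$ for the projection onto
skew-symmetric cochains. We use the Hochschild-Kostant-Rosenberg theorem in the
following form; see \cite{HKR} and \cite[4.6.1]{Kon}.

(H1) Polyvector fields are cocycles, $\Alt$ sends cocycles to polyvector
fields, and $\Alt d=0$.

(H2) For cocycles $a,b$ one has $\Alt[a,b]=\kappa\Sch{\Alt a}{\Alt b}$, where
the constant $\kappa\neq0$ depends only on the numbers of arguments.

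(H3) An invariant cocycle $a$ equals $\Alt a+db$ with $b$ an invariant cochain.

Let us recall why $b$ can be taken invariant. Evaluation at the base point
identifies the invariant $k$-differential operators with
$\bigl((\Ug/\Ug\lf)^{\ot k}\bigr)^\lf$. Symmetrization identifies $\Ug/\Ug\lf$
with the coalgebra $S\mm$, compatibly with $\lf$. So the invariant cochains are
the $\lf$ invariants in the cobar complex of $S\mm$. The cohomology of that
complex is identified with $\wedge^\bullet\mm$ by $\Alt$,
\cite[Proposition 2.2]{Dr}, and $\lf$ acts on the complex semisimply. This
gives (H3).

Finally, if $T=1+h^kD+O(h^{k+1})$ with $k\geq1$, then
\begin{equation}\label{gauge}
T\cdot m=m+h^k\,dD+O(h^{k+1}),\qquad dD(a,b)=D(a)b+aD(b)-D(ab).
\end{equation}

\section{The Poisson complex}\label{sec:poi}

\subsection{The differential}
Using the Killing form, we view elements of $C^k$ as $\lf$ invariant
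alternating forms on $\mm$. Then $f\in C^2\ot R$ has the form $f(x,y)=(x,cy)$,
where $c$ is a skew operator commuting with $\lf$. This means that
$cE_\alpha=c_\alpha E_\alpha$ for $\alpha\in\Omega_\mm$, with coefficients
$c_\alpha\in R$ subject only to
\begin{equation}\label{inv}
c_{-\alpha}=-c_\alpha,\qquad
c_{\alpha+\beta}=c_\alpha\quad\text{if }\beta\in\Omega_\lf
\text{ and }\alpha,\alpha+\beta\in\Omega_\mm .
\end{equation}
Define an $\lf$ equivariant operator $\partial$ on $\wedge^\bullet\mm\ot R$ by
\begin{align}
\partial(x\wedge y)&=\bigl([cx,y]+[x,cy]\bigr)_\mm,\notag\\
\partial(x_1\wedge\dots\wedge x_k)&=\sum_{i<j}(-1)^{i+j+1}
\partial(x_i\wedge x_j)\wedge
x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_k,\label{bd}
\end{align}
where the subscript $\mm$ denotes projection. Then
$$
\Sch fw=w\circ\partial\qquad\text{for } w\in C^k\ot R.
$$
Indeed, invariant fields on $M$ are projections of left invariant fields on
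$G$, so the bracket may be computed in $\wedge^\bullet\g$ and then restricted
to $\mm$. On $\wedge^\bullet\g$ the operator $\Sch f\cdot$ is the odd
derivation that sends $z\in\g$ to $-\ad_zf$, and
$$
-(\ad_zf)(x,y)=f([z,x],y)+f(x,[z,y])=(z,[cx,y]+[x,cy]).
$$

\subsection{The equation of $X$}
Call $\alpha,\beta,\gamma\in\Omega_\mm$ a \emph{triangle} if
$\alpha+\beta+\gamma=0$. An invariant 3-form is determined by its values on the
root vectors of triangles. If $u\in C^2\ot R$ has coefficients $u_\alpha$, then
by \eqref{bd} the value $\Sch fu(E_\alpha,E_\beta,E_\gamma)$ is the nonzero
number $([E_\alpha,E_\beta],E_\gamma)$ times
\begin{equation}\label{tri}
(c_\beta+c_\gamma)u_\alpha+(c_\gamma+c_\alpha)u_\beta+(c_\alpha+c_\beta)u_\gamma .
\end{equation}
Since $\g$ is simple and $\ff\ne0$, we have $\ff_M(x,y,z)=2K^2([x,y],z)$ for a
number $K\neq0$. Hence $f$ is a $\ff$-bracket if and only if
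\begin{equation}\label{quad}
c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha=-K^2
\qquad\text{for all triangles.}
\end{equation}
Substituting $c_\gamma=-c_{\alpha+\beta}$, we can factor this as
\begin{equation}\label{fact}
(c_\alpha+c_\beta)(c_{\alpha+\beta}+K)=(c_\alpha+K)(c_\beta+K).
\end{equation}

\begin{lemma}\label{grading}
Let $f$ be a $\ff$-bracket over a local algebra $R$. There is a grading
$\g=\bigoplus_{n\in\mathbb Z}\g_n$, defined by an element of $\hh$, such that
$\g_0=\lf$ and the maps
$$
\partial:(\wedge^2\uu^\pm)_{\pm n}\ot R\longrightarrow\g_{\pm n}\ot R,
\qquad\text{where }\uu^\pm=\bigoplus_{k>0}\g_{\pm k},
$$
are surjective for all $n\geq2$.
\end{lemma}

\begin{proof}
Put $P=\Omega_\lf\cup\{\alpha\in\Omega_\mm: c_\alpha+K\text{ is a unit}\}$.
Since $(c_\alpha+K)+(c_{-\alpha}+K)=2K$ and $R$ is local, $P\cup-P=\Omega$. If
$\alpha,\beta\in P$ and $\alpha+\beta$ is a root, then $\alpha+\beta\in P$, by
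\eqref{inv} and \eqref{fact}. A set of roots with these two properties is
parabolic: $P=\{\alpha:\alpha(\xi)\geq0\}$ for some $\xi$ in the real span
$\hh_\R$ of the coroots, \cite[Ch.~VI, \S1.7, Proposition 20]{Bou}. The element
$\xi$ is annihilated by $\Omega_\lf=-\Omega_\lf\subset P$.

Since $\lf$ is a Levi subalgebra, $\Omega_\lf$ is the set of roots vanishing on
some $\zeta\in\hh_\R$. Put $\eta=\xi+\epsilon\zeta$ with $\epsilon>0$ small.
The roots vanishing on $\eta$ are those of $\lf$, and the roots positive on
$\eta$ lie in $P$. Choose simple roots that are nonnegative on $\eta$. Give
degree 0 to those vanishing on $\eta$ and degree 1 to the others. Then
$\g_0=\lf$, and all roots of positive degree lie in $P$.

The subalgebra generated by $\g_1$ is $\lf$ stable, so its sum with $\lf$ is a
subalgebra containing all simple root vectors. Hence $\g_1$ generates $\uu^+$,
and each root of degree $n\geq2$ is a sum $\alpha+\beta$ of roots of positive
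degree. By \eqref{fact}, $c_\alpha+c_\beta$ is a unit. It remains to note that
$\partial(E_{\pm\alpha}\wedge E_{\pm\beta})
=\pm(c_\alpha+c_\beta)[E_{\pm\alpha},E_{\pm\beta}]$.
\end{proof}

\begin{propn}\label{exact}
Let $f$ be a $\ff$-bracket over a commutative $\C$-algebra $R$. Then the
sequence
$$
C^2\ot R\xrightarrow{\ \delta_f\ }C^3\ot R\xrightarrow{\ \delta_f\ }C^4\ot R
$$
is exact.
\end{propn}

\begin{proof}
Exactness can be tested after localization, so we assume that $R$ is local and
take the grading of Lemma \ref{grading}. We omit $\ot R$ from the notation.

An invariant form is determined by its values on wedge products of homogeneous
vectors of total degree zero. Define the \emph{level} of such a product as the
sum of the positive degrees of its factors. In \eqref{bd}, a term keeps the
level if the degrees of $x_i$ and $x_j$ have the same sign, and lowers it
otherwise. The triple products of level $n$ are spanned by $A\wedge y$ and
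$x\wedge B$, where
$$
x\in\g_n,\qquad y\in\g_{-n},\qquad
A\in(\wedge^2\uu^+)_n,\qquad B\in(\wedge^2\uu^-)_{-n}.
$$
Only finitely many levels occur, and all of them are at least 2.

Let $w\in C^3$ be a cocycle that vanishes on levels less than $n$, where
$n\geq2$. It suffices to find $u\in C^2$ such that $w-\delta_fu$ vanishes on
levels up to $n$. The cocycle condition on $A\wedge B$ reads
$w(\partial A\wedge B)+w(A\wedge\partial B)=0$. Put
$$
u(\partial A\wedge\partial B)=w(A\wedge\partial B)=-w(\partial A\wedge B).
$$
The middle expression depends on $B$ only through $\partial B$, and the last
depends on $A$ only through $\partial A$. By Lemma \ref{grading}, $\partial A$
and $\partial B$ run over all of $\g_n$ and $\g_{-n}$. So $u$ is well defined
on $\g_n\wedge\g_{-n}$, and we set it equal to zero on all other
$\g_i\wedge\g_j$. It is invariant because $w$ and $\partial$ are.

By \eqref{bd}, $\delta_fu$ vanishes on levels less than $n$, and on level $n$
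$$
\delta_fu(A\wedge\partial B)=u(\partial A\wedge\partial B),\qquad
\delta_fu(\partial A\wedge B)=-u(\partial A\wedge\partial B).
$$
These are the values of $w$.
\end{proof}

\begin{cor}\label{path}
Let $f(h)=f_0+O(h)$ be a formal path in $X$, let $n\geq1$, and let $u\in C^2$
satisfy $\delta_{f_0}u=0$. Then some formal path in $X$ is congruent to
$f(h)+h^nu$ modulo $h^{n+1}$.
\end{cor}

\begin{proof}
For $g=f(h)+h^nu$ we have $\Sch gg+\ff_M=h^Nw+O(h^{N+1})$ with $N=n+1$. The
bracket of $g$ with the left side is zero, by the Jacobi identity and
\eqref{comm}. Hence $\delta_{f_0}w=0$, and $w=\delta_{f_0}u'$ by Proposition
\ref{exact}. Replacing $g$ by $g-\frac12h^Nu'$ raises $N$ by one. Repeat this
step and pass to the limit.
\end{proof}

The same lifting step over local Artin algebras shows that $X$ is smooth. We
shall not need this.

\section{Quantization in one parameter}\label{sec:one}

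\subsection{Obstructions}\label{setup}
We arrange the induction so that it also serves in Section \ref{sec:two}. Let
$S=\bigoplus S_n$ be either $R[h]$ or $\C[h,t]$, graded by the degree in $h$
and $t$. For a series $\nu$, write $\nu_{[n]}$ for its part of degree $n$. Fix
$\pi\in C^2\ot S_1$ with $\Sch\pi\pi=-h^2\ff_M$.

A \emph{$\pi$-multiplication} is a $\Uh$ invariant series
$m=m_0+m_{[1]}+m_{[2]}+\cdots$, where $m_{[n]}$ is a 2-cochain with
coefficients in $S_n$ and
$$
m_{[1]}=\tfrac12(\pi-hr_M).
$$
By (I2), $(m_0+\frac12\pi)F^{-1}$ is one. We say that $m$ is \emph{associative
below degree $n$} if $[m,m]$ has no terms of degree less than $n$. In that case
we put $\obs_n(m)=\Alt\,[m,m]_{[n]}$. Every $\pi$-multiplication is associative
below degree 2, because $m_{[1]}$ is a cocycle.

\begin{lemma}\label{obs}
Let $m$ be a $\pi$-multiplication that is associative below degree $n\geq2$.

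a) The term $[m,m]_{[n]}$ is an invariant Hochschild cocycle, and
$\Sch\pi{\obs_n(m)}=0$. If $n=2$, then $\obs_n(m)=0$.

b) Let $n\geq3$, and let $m'$ be a $\pi$-multiplication such that $m'-m$ begins
with the term $u\in C^2\ot S_{n-1}$. Then $m'$ is associative below degree $n$,
and
$$
\obs_n(m')=\obs_n(m)+\kappa\Sch\pi u,\qquad \kappa\neq0.
$$
\end{lemma}

\begin{proof}
a) Put $a=[m,m]$. This series is $\Uh$ invariant because $\Delta_h$ is
coassociative, so $a_{[n]}$ is invariant by (I1). The Jacobi identity
$[m,a]=0$ gives, in degrees $n$ and $n+1$,
$$
da_{[n]}=0,\qquad da_{[n+1]}+[m_{[1]},a_{[n]}]=0.
$$
Apply $\Alt$ to the second equation. By (H1), (H2), and \eqref{comm} we get
$\Sch\pi{\obs_n(m)}=0$. For $n=2$ we have
$a_{[2]}=2dm_{[2]}+[m_{[1]},m_{[1]}]$, so $\obs_2(m)$ is a multiple of
$\Sch\pi\pi+h^2\ff_M=0$.

b) Put $\nu=m'-m$. Then $[m',m']-[m,m]=2[m,\nu]+[\nu,\nu]$, and the last term
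begins in degree $2n-2>n$. The part of degree $n-1$ is $2du=0$. The part of
degree $n$ is $2d\nu_{[n]}+2[m_{[1]},u]$. Apply $\Alt$ as before.
\end{proof}

\begin{propn}\label{exist}
Suppose that for each $n\geq3$, every $w\in C^3\ot S_n$ with $\Sch\pi w=0$
equals $\Sch\pi u$ for some $u\in C^2\ot S_{n-1}$. Then an associative
$\pi$-multiplication exists.
\end{propn}

\begin{proof}
Let $m$ be a $\pi$-multiplication that is associative below degree $n\geq2$.
We first arrange that $\obs_n(m)=0$. For $n=2$ this holds already. For
$n\geq3$, Lemma \ref{obs} a) and the hypothesis give $u\in C^2\ot S_{n-1}$ with
$\obs_n(m)=-\kappa\Sch\pi u$. We replace $m$ by $m+uF^{-1}$ and use Lemma
\ref{obs} b).

Now (H3) gives $[m,m]_{[n]}=db$, where $b$ is an invariant 2-cochain with
coefficients in $S_n$. Then $m-\frac12bF^{-1}$ is associative below degree
$n+1$. Both changes preserve $\Uh$ invariance by (I2), and they do not affect
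degrees less than $n-1$. So the process converges.
\end{proof}

\begin{propn}\label{family}
There is a family of $\Uh$ invariant quantizations
\begin{equation}\label{fam}
m_{f,h}=m_0+\tfrac h2(f-r_M)+\sum_{n\geq2}h^nm_{f,n},\qquad f\in X,
\end{equation}
in which each $m_{f,n}$ is polynomial in $f$. For each formal path $f(h)$ in
$X$, the series $m_{f(h),h}$ is a $\Uh$ invariant quantization.
\end{propn}

\begin{proof}
Let $R$ be the algebra of polynomials on $C^2$ modulo the equations
\eqref{quad}, and let $f$ be the tautological $\ff$-bracket over $R$. Take
$S=R[h]$ and $\pi=hf$. Proposition \ref{exact} is then exactly the hypothesis
of Proposition \ref{exist}. Points of $X$ and formal paths are homomorphisms
from $R$ to $\C$ and to $\C[[h]]$, and applying them preserves invariance and
associativity.
\end{proof}

\begin{propn}\label{univ}
a) Every $\Uh$ invariant quantization is equivalent to $m_{f(h),h}$ for some
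formal path $f(h)$ in $X$.

b) Distinct paths give inequivalent quantizations.
\end{propn}

\begin{proof}
If two paths satisfy $f'(h)-f(h)=h^nu+O(h^{n+1})$ with $n\geq0$, then
\eqref{fam} shows that
\begin{equation}\label{diff}
m_{f'(h),h}-m_{f(h),h}=\tfrac12h^{n+1}u+O(h^{n+2}).
\end{equation}

a) Let $m=m_0+hm_1+\cdots$ be a $\Uh$ invariant quantization. The cochain
$m_1+\frac12r_M$ is a cocycle, and it is invariant by (I2). By (H3) it equals
$\frac12f_0+dD$, with $f_0\in C^2$ and $D$ invariant. Replacing $m$ by
$(1-hD)\cdot m$, we get $m_1=\frac12(f_0-r_M)$ by \eqref{gauge}. Associativity
in degree 2 and (H2) show that $f_0-r_M$ is Poisson, that is, $f_0\in X$. Thus
$m\equiv m_{f_0,h}\pmod{h^2}$.

Suppose that $m-m_{f(h),h}=h^{n+1}\nu+O(h^{n+2})$ for some $n\geq1$ and some
path with origin $f_0$. The cochain $\nu$ is invariant by (I1), and it is a
cocycle because both multiplications are associative. Write $\nu=\frac12u+dD$
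by (H3). Replacing $m$ by $(1-h^{n+1}D)\cdot m$, we may assume that
$\nu=\frac12u$. Lemma \ref{obs} b), applied in degree $n+2$ with $\pi=hf_0$,
gives $\delta_{f_0}u=0$. By Corollary \ref{path} there is a path
$f'(h)\equiv f(h)+h^nu\pmod{h^{n+1}}$, and by \eqref{diff}
$$
m\equiv m_{f'(h),h}\pmod{h^{n+2}}.
$$
The successive paths and equivalences converge $h$-adically, which proves a).

b) Suppose that $m_{f'(h),h}=T\cdot m_{f(h),h}$ for distinct paths. By
\eqref{diff}, the difference of the two multiplications is nonzero and its
lowest term is skew-symmetric. In particular $T\neq1$, so $T=1+h^kD+O(h^{k+1})$
with $D\neq0$. We have $dD\neq0$, since otherwise $D$ would be an invariant
vector field, while $C^1=0$. By \eqref{gauge}, the lowest term of the
difference is then $h^kdD$, which is symmetric. This is a contradiction.
\end{proof}

\section{Quantization in two parameters}\label{sec:two}

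\begin{propn}\label{two}
Let $v$ be the KKS bracket on $M$, and let $f\in X$ satisfy $\Sch fv=0$. Then
there is an associative $\Uh$ invariant multiplication
\begin{equation}\label{twom}
m_{t,h}=m_0+\tfrac h2(f-r_M)+\tfrac t2v+\sum_{k+l\geq2}h^kt^lm_{k,l},
\end{equation}
where the $m_{k,l}$ are 2-cochains.
\end{propn}

\begin{proof}
We check the hypothesis of Proposition \ref{exist} for $S=\C[h,t]$ and
$\pi=hf+tv$. Let $w(h,t)\in C^3\ot S_n$ satisfy $\Sch\pi w=0$, with $n\geq3$.
Since $f+tv$ is a $\ff$-bracket over $\C[t]$, Proposition \ref{exact} gives a
polynomial $u(t)$ with values in $C^2$ such that
$$
\Sch{f+tv}{u(t)}=w(1,t).
$$
If $\deg u\leq n-1$, then $h^{n-1}u(t/h)$ is the required element. So it is
enough to lower the degree $N$ of $u$ whenever $N\geq n$.

Equation \eqref{quad} can be written as
$(c_\alpha+c_\beta)(c_\alpha+c_\gamma)=c_\alpha^2-K^2$. Hence, for any solution
$c$ of \eqref{quad} and for coefficients $u_\alpha=(c_\alpha^2-K^2)\ell_\alpha$,
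the expression \eqref{tri} equals
\begin{equation}\label{prod}
(c_\alpha+c_\beta)(c_\beta+c_\gamma)(c_\gamma+c_\alpha)\,
(\ell_\alpha+\ell_\beta+\ell_\gamma).
\end{equation}
The coefficients $s_\alpha$ of $v$ solve \eqref{quad} with $0$ in place of $K$,
because $v$ is Poisson. They are nonzero, because $v$ is nondegenerate. So for
$v$ the first three factors in \eqref{prod} are nonzero.

Let $u^{\rm top}$ be the coefficient of $t^N$ in $u(t)$, and write
$u^{\rm top}_\alpha=s_\alpha^2\ell_\alpha$. Since $N+1>n$, comparing
coefficients of $t^{N+1}$ gives $\Sch v{u^{\rm top}}=0$. By \eqref{prod},
$\ell_\alpha+\ell_\beta+\ell_\gamma=0$ for all triangles. Now let $c_\alpha$ be
the coefficients of $f$, and put
$$
z_\alpha(t)=\bigl((c_\alpha+ts_\alpha)^2-K^2\bigr)\ell_\alpha .
$$
These satisfy \eqref{inv}, so they define $z(t)\in C^2\ot\C[t]$. By
\eqref{prod} again, $\Sch{f+tv}{z(t)}=0$. Since
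$z(t)=t^2u^{\rm top}+{}$lower terms, subtracting $t^{N-2}z(t)$ from $u(t)$
lowers its degree.
\end{proof}

\begin{remark}
The corresponding step in \cite[Proposition 4.5 b)]{Do} uses vector bundles on
the Riemann sphere. It asserts that the kernel of the differential, a subbundle
of a sum of copies of $\mathcal O(m)$, is itself such a sum. This is not always
so. For $\g=sl(3)$ and $\lf=\hh$ it is the kernel of a surjection
$\mathcal O(m)^3\to\mathcal O(m+1)$, and has degree $2m-1$. The cocycles $z(t)$
replace that step.
\end{remark}

\section{Polarization}\label{sec:pol}

\subsection{}
Let $\pp$ be a parabolic subalgebra with Levi factor $\lf$. Denote by
$\A^\pp$ the sheaf of functions on $M$ whose pullbacks to $G$ are annihilated
by the left invariant vector fields from $\pp$. These are the functions
constant along the polarization defined by $\pp$, and the action of $\g$
preserves them. Put $\tilde S=F\sigma F^{-1}$, where $\sigma$ permutes the two
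factors. A multiplication $m$ is \emph{$\tilde S$-commutative} if
$m\tilde S=m$.

\begin{propn}\label{pol}
On $\A^\pp$, every $\Uh$ invariant quantization $m$, in one or two parameters,
equals $m_0F^{-1}$ and is $\tilde S$-commutative.
\end{propn}

\begin{proof}
By (I2), each coefficient $\nu$ of $mF-m_0$ is an invariant 2-cochain. So it is
given by an element of weight zero in $(\Ug/\Ug\lf)^{\ot2}$. Its action on
$\A^\pp$ depends only on the image of that element in
$(\Ug/\Ug\pp)^{\ot2}\cong U(\uu^-)^{\ot2}$, where $\uu^-$ is the nilradical
opposite to $\pp$. The only vectors of weight zero there are the multiples of
$1\ot1$, and $\nu(1,1)=0$. Hence $mF=m_0$ on $\A^\pp$. It follows that
$m\tilde S=m_0\sigma F^{-1}=m_0F^{-1}=m$ on $\A^\pp$.
\end{proof}

\section{The real case}\label{sec:real}

\subsection{}
Now let $G$ be a connected real Lie group whose complexified Lie algebra $\g$
is simple. Let $M=G/L$ be the orbit of a semisimple element $\lambda$, and let
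$\A$ be the sheaf of smooth complex valued functions. The complexified Lie
algebra $\lf$ of $L$ is a Levi subalgebra. The group $L$ acts on $\g$ through
the stabilizer of $\lambda$ in the complex adjoint group, which is connected
and has Lie algebra $\lf$. So $L$ invariants and $\lf$ invariants coincide.
The invariant polyvector fields and cochains are therefore described by the
same spaces as before, and all the preceding proofs apply unchanged.

Suppose that the natural map $G/L\to G^{\C}/P$ is an open embedding, where $P$
is a parabolic subgroup of the complexification whose Lie algebra $\pp$ has
Levi factor $\lf$. Then $M$ acquires a complex structure, and its holomorphic
functions are the sections of $\A^\pp$.

The following theorems hold in both the complex and the real case. The first is
\cite[Theorem 8.4]{Do}, with polynomial in place of holomorphic dependence on
$f$. The second is \cite[Theorem 8.6]{Do}, with the hypotheses on $f$ as in
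\cite[Proposition 6.1]{Do}.

\begin{thm}\label{thm1}
Let $M$ be a semisimple coadjoint orbit, $\Uh$ a quantum group with $r$-matrix
$r$ and $\ff=\Sch rr\neq0$, and $X$ the variety of $\ff$-brackets on $M$. There
is a family of $\Uh$ invariant associative multiplications on $\A$,
$$
m_{f,h}(a,b)=ab+\tfrac h2(f-r_M)(a,b)+\sum_{n\geq2}h^nm_{f,n}(a,b),
\qquad f\in X,
$$
whose coefficients $m_{f,n}$ are bidifferential operators that vanish on
constants and depend polynomially on $f$. Every $\Uh$ invariant quantization of
$\A$ is equivalent to $m_{f(h),h}$ for exactly one formal path $f(h)$ in $X$.

Each $m_{f,h}$ is $\tilde S$-commutative on every $\A^\pp$. In particular, in
the real case it is $\tilde S$-commutative on the holomorphic functions for
each complex structure as above.
\end{thm}

\begin{proof}
Combine Propositions \ref{family}, \ref{univ}, and \ref{pol}.
\end{proof}

\begin{thm}\label{thm2}
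Let $M$, $\Uh$, and $X$ be as in Theorem \ref{thm1}, and let $v$ be the KKS
bracket. For every $f\in X$ with $\Sch fv=0$ there is a two parameter $\Uh$
invariant associative multiplication on $\A$ of the form \eqref{twom}. It is
$\tilde S$-commutative on every $\A^\pp$.
\end{thm}

\begin{proof}
Combine Propositions \ref{two} and \ref{pol}.
\end{proof}

\end{document}
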